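\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Length spectra of hyperbolic surface amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much of a closed hyperbolic surface amalgam is determined by the lengths of its closed geodesics. We show that the length spectrum determines the area and the length and valence of each gluing curve, that only finitely many amalgams share a length spectrum, and that a generic amalgam shares it with no other. In contrast, we construct superexponentially many iso-length-spectral amalgams with pairwise non-quasi-isometric fundamental groups. The main tool is a determinant formula of Selberg type, which also gives an exact variational formula for the entropy.
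\end{abstract}

\section{Introduction}

The number of closed geodesics of each length on a closed hyperbolic surface says a great deal about its geometry. Huber \cite{huber} showed that the length spectrum determines the area, McKean \cite{mckean} that it determines the surface up to finitely many choices, and Wolpert \cite{wolpert} that it determines a generic surface. We prove all three theorems for hyperbolic surface amalgams.

An amalgam $X$ is obtained by pasting compact orientable hyperbolic surfaces, the chambers, isometrically along their geodesic boundary components \cite{buyalo,lafont}. Our amalgams are connected and proper: each gluing curve $c$ receives $n_c\ge3$ boundary components. We call $n_c$ the valence of $c$ and write $\ell_c$ for its length. The area of $X$ is $2\pi|\chi|$, where $\chi$ is the Euler characteristic. The length spectrum is the multiset of lengths of primitive closed geodesics.

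Buyalo \cite{buyalo} proved that the entropy $h$ of $X$ is greater than $1$, and Parlier and Wu \cite{PW} bounded the entropy and the number of closed geodesics in terms of the area, the gluing length and the systole. Wu \cite{wu} constructed iso-length-spectral amalgams which are not isometric, and even not homeomorphic. In the other direction, growth estimates cannot bound the topology of an amalgam with a given spectrum, since finite covers have the same entropy and no smaller systole. For surfaces this is done with Selberg's trace formula. Our first result supplies the missing information.

\begin{theorem}\label{thm:hear}
Iso-length-spectral amalgams have the same area and the same multiset of pairs $(\ell_c,n_c)$. They also have the same number of one-sided primitive closed geodesics of each length.
\end{theorem}

Here a closed geodesic $\gamma$ is one-sided if the thin band which follows it from chamber to chamber is a M\"obius band. We then put $\eps(\gamma)=-1$, and otherwise $\eps(\gamma)=1$.

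An amalgam has $3|\chi|$ Fenchel--Nielsen coordinates, recalled in Section \ref{sec:coord}. We call it \emph{generic} if their exponentials are algebraically independent over $\mathbb Q$. In each topological type, the non-generic amalgams form a meagre set of measure zero. Our main result is the following.

\begin{theorem}\label{thm:main}
Up to isometry, only finitely many amalgams have the length spectrum of a given amalgam $X$. If $X$ is generic, then $X$ is the only one.
\end{theorem}

No assumption is made on the topology of the competing amalgams. The proof for generic $X$ begins as Wolpert's does, with analytic continuation and pinching (see \cite[Chapter 10]{buser}, and \cite{BLS} for recent variations). The reconstruction which follows is different, and uses the branching.

The exceptional families can nevertheless be very large. Reid \cite{reid} asked whether iso-length-spectral hyperbolic manifolds must be commensurable. Motivated by this, Wu \cite{wu} found non-commensurable amalgams with the same set of lengths when multiplicities are ignored. We answer the question for amalgams with multiplicities counted.

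\begin{theorem}\label{thm:many}
For every large integer $N$ there are at least $N^{N/15}$ iso-length-spectral amalgams of area $2\pi N$ whose fundamental groups are pairwise not quasi-isometric, and so pairwise not commensurable. Conversely, the amalgams iso-length-spectral to one of area $2\pi N$ have at most $(6N)^{3N}$ homeomorphism types.
\end{theorem}

The largest number of topological types in an iso-length-spectral family is thus $e^{\Theta(N\log N)}$. For comparison, the families of genus $g$ surfaces in \cite{BGG} have size $g^{c\log g}$, and the upper bound in \cite{parlier} is $g^{Cg}$. We do not obtain a bound depending only on the area for the number of \emph{isometry} classes.

All of this rests on a determinant formula for the Selberg zeta functions of $X$ (Theorem \ref{thm:det}). The idea is to attach to each gluing curve a hyperbolic funnel with the \emph{negative} multiplicity $2-n_c$. This cancels the effect of branching on the orbital integrals. We state two consequences here. Products over $\gamma$ always run over oriented primitive closed geodesics.

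\begin{theorem}\label{thm:values}
The function $R(s)=\prod_\gamma(1-e^{-s\ell(\gamma)})$ extends meromorphically to $\mathbb C$. For every $s\in\frac12+\Z$ with $s>h$,
\[
R(-s)\prod_\gamma\bigl(1-\eps(\gamma)e^{-s\ell(\gamma)}\bigr)=(-4)^{|\chi|}\prod_c\Bigl(2\sinh\frac{s\ell_c}{2}\Bigr)^{4-2n_c}.
\]
\end{theorem}

Let $\Lambda(s)$ be the operator on functions on the gluing curves which multiplies the Fourier mode $e^{i\omega t}$, $\omega\in\frac{2\pi}{\ell_c}\Z$, by
\begin{equation}\label{eq:lambda}
\lambda(s,\omega)=2\,\frac{\Gamma(\frac{s+1+i\omega}2)\,\Gamma(\frac{s+1-i\omega}2)}{\Gamma(\frac{s+i\omega}2)\,\Gamma(\frac{s-i\omega}2)}.
\end{equation}

\begin{theorem}\label{thm:entropy}
The entropy of $X$ is the largest $s>1$ for which some non-zero real $u\in H^1(X)$ satisfies
\[
\int_X\bigl(|\nabla u|^2+s(s-1)u^2\bigr)\le\sum_c(n_c-2)\int_c u\,\Lambda(s)u.
\]
\end{theorem}

The model for the determinant formula is the Ihara--Bass formula for irregular graphs \cite{bass}. Determinants of Dirichlet-to-Neumann maps appear in the gluing formula of \cite{BFK}, and were related to Selberg zeta functions of surfaces with boundary in \cite{GG}. The funnel factors, and a finiteness theorem for surfaces with funnels, are in \cite{BJP}. Theorem \ref{thm:values} is an analogue of the functional equation of $R$ for closed surfaces \cite{fried}, and Theorem \ref{thm:entropy} of the Elstrodt--Patterson--Sullivan formula \cite{sullivan}. One-sided geodesics were studied in a related way for surfaces in \cite{DR}.

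\step{Outline of the paper.} Section \ref{sec:prelim} introduces the funnels and the boundary operators. In Section \ref{sec:zeta} we prove the determinant formula and Theorems \ref{thm:values} and \ref{thm:entropy}. Section \ref{sec:spectra} contains the proofs of Theorems \ref{thm:hear}, \ref{thm:main} and \ref{thm:many}.

\section{Preliminaries and technical lemmas}\label{sec:prelim}

\subsection{Hyperbolic geometry}

Let $\Delta\ge0$ be the Laplacian and $L_s=\Delta+s(s-1)$. For $s>1$, the Green function of $L_s$ on $\Hyp$ is $g_s(d(x,y))$, where $g_s(d)=\frac1{2\pi}Q_{s-1}(\cosh d)$. It is positive, it and its derivatives are $O(e^{-sd})$ at infinity, and
\begin{equation}\label{eq:psi}
\lim_{d\to0}\,(g_s-g_{s_0})(d)=\frac{\psi(s_0)-\psi(s)}{2\pi},\qquad\psi=\Gamma'/\Gamma.
\end{equation}
In Fermi coordinates $(\rho,t)$ along a geodesic, the metric is $d\rho^2+\cosh^2\rho\,dt^2$.

\begin{lemma}\label{lem:orbital}
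Let $\gamma$ be a translation of length $L>0$ along $\rho=0$, with $\eps=1$, or a glide reflection of length $L\ge0$, with $\eps=-1$. Then
\[
(2s-1)\int_{0\le t\le\ell}g_s(d(x,\gamma x))\,dx=\frac{\ell e^{-sL}}{1-\eps e^{-L}},
\]
and the two halves of the strip contribute equally.
\end{lemma}

\begin{proof}
We have $\cosh d(x,\gamma x)=\cosh L+(\cosh L-\eps)\sinh^2\rho$. Now use the classical integral
\[
\int_\R g_s\bigl(\arccosh(\cosh L+v^2)\bigr)\,dv=\frac{e^{(1/2-s)L}}{\sqrt2\,(2s-1)}.\qedhere
\]
\end{proof}

The \emph{funnel} of length $\ell$ is the set $\rho\ge0$, $t\in\R/\ell\Z$. For $s>1$, the $L^2$ solution of $L_su=0$ with boundary value $e^{i\omega t}$ is a multiple of the function $(\cosh\rho)^{-1/2}\,\mathsf P^{1/2-s}_{-1/2+i\omega}(\tanh\rho)\,e^{i\omega t}$. By the values at $0$ of the Ferrers function $\mathsf P$ and its derivative \cite[\S14.5(i)]{dlmf}, this solution has $-\partial_\rho u=\lambda(s,\omega)e^{i\omega t}$ on the boundary. So $\Lambda(s)$ is the Dirichlet-to-Neumann map of the funnel.

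Stirling's formula gives $\lambda(s,\omega)\asymp1+|\omega|$ for fixed $s>1$. It also gives $\lambda(s,\omega)/\lambda(s_0,\omega)=1+O(\omega^{-2})$ as $|\omega|\to\infty$, locally uniformly in $s\in\mathbb C$. The reflection formula for $\Gamma$ gives
\begin{equation}\label{eq:reflect}
\frac{\lambda(1-s,\omega)}{\lambda(s,\omega)}=\frac{\cosh\pi\omega+\cos\pi s}{\cosh\pi\omega-\cos\pi s}.
\end{equation}

\subsection{Surface amalgams}

Let $Y$ be the union of the gluing curves, each parametrized by arc length $t$. The entropy $h$ is the exponential growth rate both of the orbits of $\pi_1(X)$ in the universal cover and of the closed geodesics \cite[Section 2.3]{PW}.

Form $X^+$ by attaching one funnel to each gluing curve. Chambers, funnels and their lifts to the CAT$(-1)$ space $\widetilde X^+$ are called \emph{pieces}. Lifts of gluing curves are called \emph{lines}. Give each chamber the weight $\mu=1$ and the funnel at $c$ the weight $\mu=2-n_c$. We also write $\mu$ for the area measure multiplied by these weights.

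A line of valence $n$ has $n+1$ \emph{sides}. One is a half-plane, and the other $n$ are called \emph{branches}. A connected union of pieces which uses at most two pieces along each line is convex, and is isometric to a convex subset of $\Hyp$. A point $x$ in a side of a line $c$ has Fermi coordinates: $\rho$ is its distance to $c$, and $t$ is its nearest point on $c$.

\begin{lemma}\label{lem:fold}
The distance from $x$ to a point outside its side depends only on the Fermi coordinates of $x$. These coordinates push the restriction of $\mu$ to any branch forward to the area measure of the half-plane.
\end{lemma}

\begin{proof}
A path which leaves the side passes through some $t'\in c$, and $\cosh d(x,t')=\cosh\rho\cosh(t-t')$. This proves the first claim.

The Fermi coordinates are isometric on each piece. The points of a branch with coordinates $(\rho,t)$ are the endpoints of the geodesics of length $\rho$ which leave $c$ orthogonally at $t$. When such a geodesic meets a line of valence $n$, it has $n-1$ continuations of weight $1$. It has one more, of weight $2-n$, which never branches again. The total weight therefore stays equal to $1$.
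\end{proof}

\subsection{Boundary operators}

We treat two cases together, indexed by $\eta=\pm1$. A \emph{field} is a function on the disjoint union of the pieces if $\eta=1$, and a $2$-form if $\eta=-1$. A $2$-form is read as a function once an orientation is chosen, and near $Y$ we always choose $d\rho\wedge dt$. The pieces met by a geodesic of $\widetilde X^+$ lie in a plane, so fields can be transported along it. In our coordinates, transport across a line is multiplication by $\eta$.

On the boundary of a piece $\Omega\subset X^+$, put
\[
(p(u),q(u))=(u,-\partial_\rho u)\ \text{ if }\eta=1,\qquad (p(u),q(u))=(-\partial_\rho u,u)\ \text{ if }\eta=-1.
\]
Green's formula reads
\[
\int_\Omega(L_su)u'-u(L_su')=\eta\int_{\partial\Omega}p(u)q(u')-q(u)p(u').
\]
For $s>1$, let $G^0(s)$ be the inverse of $L_s$ on $\Omega$ with the condition $p=0$. For $v\in\mathcal H:=H^{\eta/2}(Y)$, let $P_\Omega(s)v$ be the $L^2$ solution of $L_su=0$ on $\Omega$ with $p(u)=v$ on each boundary component. Let $T_\Omega(s)v\in\mathcal H'=H^{-\eta/2}(Y)$ be $q(P_\Omega(s)v)$, summed over the boundary components of $\Omega$ which lie on each gluing curve. For a funnel, $T_\Omega=\Lambda^\eta$. Our main object is the symmetric operator
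\[
N^\eta(s)=\sum_\Omega\mu(\Omega)T_\Omega(s)=\sum_{\text{chambers}}T_\Omega(s)+(2-n_c)\Lambda(s)^\eta\ :\ \mathcal H\to\mathcal H'.
\]

\begin{lemma}\label{lem:N}
\begin{enumerate}
\item The operator $P_\Omega(s):\mathcal H\to L^2(\Omega)$ is Hilbert--Schmidt. Its transpose is $P_\Omega^Tf=-\eta\,q(G^0f)$, and $T_\Omega'(s)=\eta(2s-1)P_\Omega^TP_\Omega$.
\item For $s_0>1$, $N^\eta(s)-N^\eta(s_0)$ extends to a meromorphic family of trace class operators on $\mathbb C$, with poles of finite rank. For a chamber, $T_\Omega(1-s)=T_\Omega(s)$.
\item As $s\to+\infty$, $\Lambda^{-\eta/2}N^\eta\Lambda^{-\eta/2}\to2I$ in operator norm on $L^2(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Green's formula gives the formula for $P_\Omega^T$. With $E=s(s-1)-s_0(s_0-1)$, it also gives
\[
T_\Omega(s)-T_\Omega(s_0)=\eta E\,P_\Omega(s_0)^TP_\Omega(s),\qquad P_\Omega(s)=(I-EG^0(s))P_\Omega(s_0).
\]
By elliptic regularity, $P_\Omega^T$ is bounded from $L^2(\Omega)$ to $H^{1-\eta/2}(Y)$. The inclusion of this space in $\mathcal H'$ is Hilbert--Schmidt, because $Y$ is one-dimensional. This proves (1). For a chamber, $G^0$ is a meromorphic function of $s(s-1)$ with poles of finite rank, which gives (2). For funnels, (2) follows from Stirling's formula as stated above.

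For (3), choose $w>0$ so that the boundary components of the chambers have disjoint collars of width $w$. These are isometric to the corresponding collars in the funnels. Let $\theta=\max(0,1-\rho/w)$ and $\mathcal E(u)=\int|\nabla u|^2+s(s-1)u^2$. Then
\[
\mathcal E(\theta u)^{1/2}\le\mathcal E(u)^{1/2}+\|u\|/w\le(1+O(1/s))\,\mathcal E(u)^{1/2}.
\]
The quadratic form of a Dirichlet-to-Neumann map is the least energy $\mathcal E$ of an extension. So the map of a chamber lies between $(1-O(1/s))\Lambda$ and $(1+O(1/s))\Lambda$, where $\Lambda$ acts on each boundary component. The same bounds hold between the inverses. Since $n_c+(2-n_c)=2$, this proves (3).
\end{proof}

Fix $s_0$ so large that $N^{\pm}(s)$ is invertible for $s\ge s_0$. Then the Fredholm determinant
\[
D^\eta(s)=\det\bigl(N^\eta(s_0)^{-1}N^\eta(s)\bigr)
\]
is meromorphic on $\mathbb C$, and has no poles in $(1,\infty)$.

\section{Zeta functions and entropy}\label{sec:zeta}

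\noindent\textbf{Notation.} For $\operatorname{Re}s>h$, put
\[
Z^+(s)=\prod_\gamma\prod_{j\ge0}\bigl(1-\eps(\gamma)^je^{-(s+j)\ell(\gamma)}\bigr),\qquad
Z^-(s)=\prod_\gamma\prod_{j\ge0}\bigl(1-\eps(\gamma)^{j+1}e^{-(s+j)\ell(\gamma)}\bigr).
\]
With $R_\eps(s)=\prod_\gamma(1-\eps(\gamma)e^{-s\ell(\gamma)})$, we have
\begin{equation}\label{eq:R}
R(s)=\frac{Z^+(s)}{Z^-(s+1)},\qquad R_\eps(s)=\frac{Z^-(s)}{Z^+(s+1)}.
\end{equation}
The factors which come from a funnel of length $\ell$ are the entire functions
\[
F^\eta_\ell(s)=e^{-\eta s\ell/4}\prod_{j\ge0,\ (-1)^j=-\eta}\bigl(1-e^{-(s+j)\ell}\bigr)^2.
\]
Finally, let $\Theta$ be the meromorphic function with $\Theta(\frac12)=1$ and $\Theta'/\Theta=\pi|\chi|(2s-1)\cot\pi s$.

\subsection{The determinant formula}

\begin{theorem}\label{thm:det}
The functions $Z^\eta$ extend meromorphically to $\mathbb C$. For some constant $C\ne0$,
\[
Z^\eta(s)=C\,Z_0^\eta(s)\,D^\eta(s)\prod_cF^\eta_{\ell_c}(s)^{2-n_c}.
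\]
Here $Z_0^\eta$ is an entire function which depends only on the chambers, has no zeros in $(1,\infty)$, and satisfies $Z_0^\eta(1-s)=\Theta(s)Z_0^\eta(s)$.
\end{theorem}

Take $s>\max(h,s_0)$. For $x,y$ interior to pieces of $X^+$, let
\[
G(x,y)=\sum_{\gamma\in\pi_1(X)}\pm\,g_s(d(\tilde x,\gamma\tilde y)).
\]
The signs are those of the transport of fields, so they are all $+$ if $\eta=1$. The series converges with its derivatives up to the boundaries of the pieces. In the funnels it is $O(e^{-s\rho(x)})$. Let $G_{\rm reg}(x)$ be the sum over $\gamma\ne1$ at $\tilde y=\tilde x$. We compute
\[
I(s)=(2s-1)\int_{X^+}G_{\rm reg}\,d\mu
\]
in two ways.

\step{Step 1: The orbital integrals.} Suppose that $x$ lies in a half-plane at distance $\rho$ from its nearest point $x_0$ on the boundary. Then $d(x,\gamma x)\ge2\rho+d(x_0,\gamma x_0)-O(1)$ for all $\gamma\ne1$, and $d(x,\gamma x)$ is at least the systole. So $I(s)$ converges absolutely, and we may unfold it. It becomes a sum over conjugacy classes $\gamma=\gamma_0^k$, with $\gamma_0$ primitive and $k\ge1$, of integrals of $\pm g_s(d(x,\gamma x))$ over $\widetilde X^+/\langle\gamma_0\rangle$.

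Suppose first that the axis of $\gamma$ is not a line. Let $S$ be the union of the pieces which it meets. This is a convex subset of a plane, on which $\gamma_0$ acts as a translation or a glide reflection according to $\eps(\gamma_0)$. The rest of $\widetilde X^+$ consists of sides attached along the lines of $S$, and no power of $\gamma$ preserves any of these lines. By Lemma \ref{lem:fold}, the integrand on the sides attached along a given line depends only on the Fermi coordinates.

Along a line interior to $S$, these sides have total weight $(n-2)+(2-n)=0$. Along a boundary line they have total weight $(n-1)+(2-n)=1$, and so they contribute exactly as the missing half of the plane would. The integral therefore equals the corresponding one over $\Hyp/\langle\gamma_0\rangle$, with the sign $\eps(\gamma_0)^k$ if $\eta=-1$.

If the axis is a line, then $\gamma_0$ preserves each of its sides. Apply the same argument to the piece adjacent to the line in each branch. It shows that each branch contributes as a half-plane. The total is $n+(2-n)=2$ half-planes, so the conclusion is the same.

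By Lemma \ref{lem:orbital}, writing $\ell=\ell(\gamma_0)$ and $\eps=\eps(\gamma_0)$,
\begin{equation}\label{eq:geom}
I(s)=\sum_{\gamma_0}\sum_{k\ge1}\frac{\eps^{k(1-\eta)/2}\,\ell\,e^{-sk\ell}}{1-\eps^ke^{-k\ell}}=\frac{d}{ds}\log Z^\eta(s).
\end{equation}

\step{Step 2: The Green function.} We claim that for $x,y$ interior to the same piece $\Omega$,
\begin{equation}\label{eq:krein}
G(x,y)-G^0(x,y)=\eta\,\bigl\langle N^\eta(s)^{-1}P_\Omega^T\delta_y,\ P_\Omega^T\delta_x\bigr\rangle.
\end{equation}
Let $u=G(\cdot,y)$ and fix a line of valence $n$. Write $u=u_0+\dots+u_n$, where $u_j$ collects the terms for which $\gamma\tilde y$ is in the $j$th side, and side $0$ is the half-plane. By Lemma \ref{lem:fold}, near the line $u_j$ has the form $w_j(-\rho,t)$ on side $j$ and $\eta\,w_j(\rho,t)$ on all other sides, with $w_j$ smooth. So $(p(u_j),q(u_j))$ has one value $(p_j,q_j)$ on all sides other than $j$, and the value $(p_j,-q_j)$ on side $j$.

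In particular $p(u)$ is a single function $v$ on $Y$. By uniqueness, $u=P_{\Omega'}v$ on each piece $\Omega'\ne\Omega$, and $u=G^0(\cdot,y)+P_\Omega v$ on $\Omega$. Hence
\[
\sum_{\Omega'}\mu(\Omega')\,q(u|_{\Omega'})=N^\eta v+\mu(\Omega)\,q(G^0(\cdot,y)).
\]
The contribution of $u_j$ to the left side is $(-1+(n-1)+(2-n))q_j=0$ for $j\ge1$. That of $u_0$ is $(n-(2-n))q_0=(2n-2)q_0$.

If $\Omega$ is a chamber, then $u_0=0$, and $N^\eta v=-q(G^0(\cdot,y))$. If $\Omega$ is a funnel, the method of images gives $q(G^0(\cdot,y))=-2q_0$. Then $N^\eta v=(2n-2)q_0+2(2-n)q_0=2q_0$, which is again $-q(G^0(\cdot,y))$. In both cases $N^\eta v=\eta P_\Omega^T\delta_y$ by Lemma \ref{lem:N}(1), which proves \eqref{eq:krein}.

\step{Step 3: The trace.} Let $G^0_{\rm reg}(x)$ be the limit of $G^0(x,y)-g_s(d(x,y))$ as $y\to x$. Since $P_\Omega$ is Hilbert--Schmidt, the right side of \eqref{eq:krein} is integrable on the diagonal, with integral $\eta\tr((N^\eta)^{-1}P_\Omega^TP_\Omega)$. Summing with weights and using Lemma \ref{lem:N}(1), we obtain
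\begin{equation}\label{eq:spec}
I(s)=\frac{d}{ds}\log D^\eta(s)+(2s-1)\sum_\Omega\mu(\Omega)\int_\Omega G^0_{\rm reg}.
\end{equation}
For a funnel of length $\ell$, the method of images and Lemma \ref{lem:orbital} give
\[
(2s-1)\int G^0_{\rm reg}=\frac12\sum_{k\ne0}\frac{\ell e^{-s|k|\ell}}{1-e^{-|k|\ell}}-\frac\eta2\sum_{k\in\Z}\frac{\ell e^{-s|k|\ell}}{1+e^{-|k|\ell}}=\frac d{ds}\log F^\eta_\ell(s).
\]
Let $\nu_j\ge0$ be the eigenvalues of $\Delta$ on the chambers with the condition $p=0$. By the resolvent identity and \eqref{eq:psi}, the chambers contribute
\[
a(s)=(2s-1)\Bigl[C_0+|\chi|\psi(s)+\sum_j\Bigl(\frac1{\nu_j+s(s-1)}-\frac1{\nu_j+s_0(s_0-1)}\Bigr)\Bigr]
\]
to \eqref{eq:spec}, where $C_0$ is a constant. This function is meromorphic, with simple poles and positive integer residues. So it is the logarithmic derivative of an entire function $Z_0^\eta$, which has no zeros in $(1,\infty)$ and has even order at $\frac12$. Since $\psi(1-s)-\psi(s)=\pi\cot\pi s$, we have $a(s)+a(1-s)=-\Theta'/\Theta$. This gives $Z_0^\eta(1-s)=\Theta(s)Z_0^\eta(s)$. Comparing \eqref{eq:geom} with \eqref{eq:spec} proves Theorem \ref{thm:det}.\qed

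\subsection{The functional equation}

\begin{corollary}\label{cor:fe}
We have
\begin{equation}\label{eq:fe}
\frac{Z^\eta(1-s)}{Z^\eta(s)}=\Theta(s)\,J^\eta(s)\prod_c\Bigl(\frac{F^\eta_{\ell_c}(1-s)}{F^\eta_{\ell_c}(s)}\Bigr)^{2-n_c},
\end{equation}
where $J^\eta(s)=1$ for all $s\in\frac12+\Z$ with $s>h$. For $0<s<1$, as the integer $k$ tends to $+\infty$, $J^+(s+2k)$ tends to $M_X(\cos\pi s)$, where
\[
M_X(z)=\prod_c\prod_{m\in\Z}\frac{\cosh(a_cm)-(n_c-1)z}{\cosh(a_cm)-z},\qquad a_c=\frac{2\pi^2}{\ell_c}.
\]
\end{corollary}

\begin{proof}
Put $J^\eta(s)=D^\eta(1-s)/D^\eta(s)$, so that \eqref{eq:fe} holds. By Lemma \ref{lem:N}(2) and \eqref{eq:reflect}, $N^\eta(1-s)=N^\eta(s)+K\Lambda(s)^\eta$, where $K$ is the trace class Fourier multiplier
\[
(2-n_c)\,\frac{2z}{\cosh\pi\omega-z},\qquad z=\eta\cos\pi s.
\]
At half-integers $K=0$. Also $D^\eta(s)\neq0$ for $s>h$, by Theorem \ref{thm:det} and Buyalo's inequality $h>1$. This proves the first claim.

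For large non-integer $s$ we have $J^\eta(s)=\det(I+K\Lambda^{\eta/2}(N^\eta)^{-1}\Lambda^{\eta/2})$, and $K$ is unchanged under $s\mapsto s+2$. By Lemma \ref{lem:N}(3), $J^+(s+2k)$ tends to $\det(I+K/2)=M_X(\cos\pi s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
By \eqref{eq:R}, $R$ is meromorphic, and
\[
R(-s)R_\eps(s)=\frac{Z^+(-s)}{Z^+(s+1)}\cdot\frac{Z^-(s)}{Z^-(1-s)}.
\]
Apply \eqref{eq:fe} to both quotients. The factors $J$ equal $1$. Directly from the definition of the funnel factors,
\[
\frac{F^+_\ell(-s)\,F^-_\ell(s)}{F^+_\ell(s+1)\,F^-_\ell(1-s)}=e^{s\ell}(1-e^{-s\ell})^2=\Bigl(2\sinh\frac{s\ell}2\Bigr)^2.
\]
Comparing logarithmic derivatives gives $\Theta(s+1)/\Theta(s)=\Theta(\frac32)(\sin\pi s)^{2|\chi|}$. Finally, $\Theta$ has a zero of order $|\chi|$ at $1$, and $\int_{-1/2}^{1/2}u\cot\pi u\,du=\frac{\log2}\pi$. Hence $\Theta(\frac32)=(-4)^{|\chi|}$.
\end{proof}

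\subsection{Entropy}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
For $\eta=1$, \eqref{eq:geom} is a Dirichlet series with positive coefficients and abscissa of convergence $h$. By Landau's theorem it is singular at $h$. Since $h>1$, Theorem \ref{thm:det} shows that $D^+$ vanishes at $h$ and nowhere in $(h,\infty)$.

So $N^+(h)$ has a kernel, while the symmetric operator $N^+(s)$ is invertible for $s>h$. It is positive definite for large $s$, and hence for all $s>h$ by continuity. To finish, observe that the least value of the left side minus the right side of the inequality, among $u$ with $u|_Y=v$, is $\langle N^+(s)v,v\rangle$.
\end{proof}

\section{Length spectra}\label{sec:spectra}

\subsection{The area and the gluing curves}

We prove Theorem \ref{thm:hear}. Let $X$ and $X'$ be iso-length-spectral, so that they have the same function $R$.

\step{Step 1: The area.} Put $b=\sum_c(n_c-2)\ell_c$. At large half-integers, Theorem \ref{thm:values} reads
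\[
\frac1{R(-s)}=(-4)^{-|\chi|}\,e^{bs}\cdot R_\eps(s)\prod_c(1-e^{-s\ell_c})^{2n_c-4}.
\]
The expression after the dot tends to $1$ as $s\to\infty$. So $X$ and $X'$ have the same $b$ and the same $\chi$, and this expression takes the same values for both.

\step{Step 2: Long one-sided geodesics.} Divide the same expression by $R(s)$, and use $\frac{1+x}{1-x}=\frac{1-x^2}{(1-x)^2}$. The result is
\[
\prod_{l>0}(1-e^{-sl})^{o(l/2)-2o(l)+w(l)},\qquad w(l)=\sum_{\ell_c=l}(2n_c-4),
\]
where $o(l)$ is the number of oriented one-sided primitive closed geodesics of length $l$. The exponents in such a product are determined by its values along a sequence $s\to\infty$: if two products had different exponents, the least $l$ at which they differ would dominate the logarithm of their quotient. So $\delta=o_X-o_{X'}$ satisfies
\begin{equation}\label{eq:delta}
\delta(l/2)-2\delta(l)=w_{X'}(l)-w_X(l).
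\end{equation}
For $l>b$ the right side vanishes. Then the integer $\delta(l)=2^j\delta(2^jl)$ is divisible by every power of $2$, so it is zero. Thus $\delta$ has finite support.

\step{Step 3: Comparing the functional equations.} By Step 2, the function
\[
H(s)=\frac{Z^+_X(s)\prod_{c\subset X}F^+_{\ell_c}(s)^{n_c-2}}{Z^+_{X'}(s)\prod_{c\subset X'}F^+_{\ell_c}(s)^{n_c-2}}
\]
is a finite product of integer powers of functions $E(s)=\prod_{j\ge1\text{ odd}}(1\pm e^{-(s+j)l})$. The exponential factors cancel because the values of $b$ agree. By \eqref{eq:fe}, $J^+_X(s)/J^+_{X'}(s)=H(1-s)/H(s)$.

Replace $s$ by $s+2k$, with $0<s<1$. Then $H(s+2k)\to1$, and for constants $c_k$ independent of $s$,
\[
E(1-s-2k)=c_k\,e^{kls}\prod_{j\ge1}\bigl(1\pm e^{(s-2j)l}\bigr)\prod_{0\le j<k}\bigl(1\pm e^{-(s+2j)l}\bigr).
\]
The two products converge, as $k\to\infty$, to an entire function whose zeros lie in $2\Z+\frac{i\pi}l\Z$. Hence $H(1-s-2k)=C_ke^{k\alpha s}(\vartheta(s)+o(1))$, where $\alpha\in\R$ and $\vartheta$ is meromorphic with zeros and poles in finitely many such lattices.

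By Corollary \ref{cor:fe}, this converges to $M(\cos\pi s)$, where $M=M_X/M_{X'}$. So $\alpha=0$, and $M(\cos\pi s)$ is a constant multiple of $\vartheta(s)$. Consequently every zero or pole of $M$ has the form $\cosh(a'm')$, with $m'\in\Z$ and $a'$ in a fixed finite set of positive numbers.

\step{Step 4: The gluing curves.} Cancel from $M$ the pairs $(\ell_c,n_c)$ common to $X$ and $X'$, and suppose that some pair remains. Choose one with $\ell_c$ maximal, and put $a=a_c$ and $q=n_c-1\ge2$. This pair gives a zero or a pole at each point $\cosh(am)/q$, $m\ge1$. Each such point must either be cancelled by another factor or be of the form allowed by Step 3. So for every $m\ge1$,
\begin{equation}\label{eq:coincide}
\frac{\cosh(am)}q=\frac{\cosh(a'm')}{q'}
\end{equation}
for some integer $m'\ge0$ and some $(a',q')$ in a fixed finite set. Each pair in this set has either $q'\ne q$, or $q'=q$ and $a'>a$.

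In the second case, \eqref{eq:coincide} forces $a'/a$ to be rational and $m$ to be a multiple of its numerator, which is at least $2$. An infinite arithmetic progression of values of $m$ avoids all these multiples.

In the first case, put $\kappa=q'/q\neq1$. The slope of the curve $\cosh y=\kappa\cosh x$ is $\bigl(1+\frac{\kappa^2-1}{\kappa^2\sinh^2x}\bigr)^{-1/2}$. For large $x$ it is bounded and strictly monotone. So the chords between consecutive large solutions $(m,m')$ of \eqref{eq:coincide} have bounded, pairwise distinct slopes. It follows that the gaps between consecutive values of $m$ tend to infinity, and these values have density zero. (This is Jarn\'ik's argument for lattice points on convex curves.)

Finitely many sets of density zero cannot cover an arithmetic progression. So no pair remains. The right side of \eqref{eq:delta} now vanishes for all $l$, and the argument of Step 2 gives $\delta=0$. This proves Theorem \ref{thm:hear}.\qed

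\subsection{Coordinates and finiteness}\label{sec:coord}

\noindent\textbf{Fenchel--Nielsen coordinates.} Decompose the chambers into pairs of pants. The gluing curves and the interior curves of the decomposition are called \emph{circles}, and we parametrize each by arc length. The $3|\chi|$ boundary components of the pants are called \emph{cuffs}. The \emph{pattern} records which circle each cuff lies on, and with which orientation. The \emph{seams} of a pair of pants are the three simple orthogeodesics between distinct cuffs.

Let $t_e\in\R$ be the position on its circle of a chosen endpoint of a seam on the cuff $e$. Let $V$ be the space of vectors $t=(t_e)$, modulo adding a constant to all the $t_e$ on any one circle. The amalgams with a given pattern are parametrized by $(\ell,t)\in\mathcal T=\R_{>0}^{\rm circles}\times V$. As coordinates we take the $\ell_c$ and the differences $t_e-t_{e_c}$, where $e_c$ is a fixed cuff on the circle $c$ of $e\ne e_c$. There are $3|\chi|$ of them.

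A \emph{door} is a pair $\{e,f\}$ of distinct cuffs on the same circle. Its \emph{form} is the linear form $r=t_f-t_e$ on $V$, defined up to sign. Distinct doors have non-proportional forms.

\step{Chains.} A \emph{chain} is a sequence of oriented orthogeodesics $o_1,o_2,\dots$ of the pants, called its arcs, joined as follows. If $o_i$ ends on the cuff $e$, then $o_{i+1}$ starts on a different cuff $f$ of the same circle, and the two are joined by a path along that circle. We say that the chain crosses the door $\{e,f\}$. We choose a side of $o_1$, call it the left, and carry it along the chain.

Let $d_i$ be the length of $o_i$, and let $\tau_i$ be the signed length of the following path, counted positively to the left. Then $d_i$ depends only on $\ell$, and $\tau_i$ is $\pm(t_f-t_e)$ plus a function of $\ell$.

The closed geodesics which cross circles correspond, by free homotopy, to the closed chains. Suppose that $\gamma$ is two-sided and that its chain has $k$ arcs. Its holonomy is the product of the matrices
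\[
\begin{pmatrix}\cosh\frac{d_i}2&\sinh\frac{d_i}2\\ \sinh\frac{d_i}2&\cosh\frac{d_i}2\end{pmatrix}
\begin{pmatrix}e^{\tau_i/2}&0\\0&e^{-\tau_i/2}\end{pmatrix}.
\]
With $w(d,1)=\cosh\frac d2$ and $w(d,-1)=\sinh\frac d2$, and with indices modulo $k$, this gives
\begin{equation}\label{eq:trace}
2\cosh\frac{\ell(\gamma)}2=\sum_{\sigma\in\{\pm1\}^k}\ \prod_{i=1}^kw(d_i,\sigma_{i-1}\sigma_i)\,e^{\sigma_i\tau_i/2}.
\end{equation}
For a one-sided geodesic we apply this to its square. Together with the trigonometry of pants, this shows that every $e^{\ell(\gamma)}$ and $e^{d_i}$ is obtained from the exponentials of the coordinates by arithmetic operations and square roots of positive quantities.

Let $a_e$ be the simple orthogeodesic from the cuff $e$ to itself. For a door $\{e,f\}$ on $c$ with form $r$, take a closed chain $\delta_r$ with arcs $a_e,a_f$. It is two-sided, and both $\tau_i$ have linear part $r$. Let $\delta_r'$ be obtained by adding $\ell_c$ to both. By \eqref{eq:trace}, there are functions $u$, $v>0$ and $\alpha$ of $\ell$ alone such that
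\begin{equation}\label{eq:twist}
\cosh\frac{\ell(\delta_r)}2=u+v\cosh(r+\alpha),\qquad\cosh\frac{\ell(\delta'_r)}2=u+v\cosh(r+\alpha+\ell_c).
\end{equation}
Hence $\sinh(r+\alpha)$, $e^r$ and $e^{-r}$ are linear combinations of $1$ and the two left sides, with coefficients depending only on $\ell$.

\begin{proof}[Proof of finiteness in Theorem \ref{thm:main}]
By Theorem \ref{thm:hear}, the spectrum fixes the area and the total boundary length of the chambers. Every orientable hyperbolic surface with geodesic boundary has a pants decomposition whose curves are no longer than the larger of its area and its boundary length \cite{pants}. There are finitely many patterns with $|\chi|$ pants. The lengths of the circles are bounded and belong to the spectrum, so there are finitely many choices of $\ell$.

Given $\ell$, we may take $0\le t_e<\ell_c$. Then the curves $\delta_r$ and $\delta_r'$ have bounded length, so their lengths take finitely many values. These lengths determine $t$.
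\end{proof}

\subsection{Generic amalgams}

Let $X\in\mathcal T$ be generic, and let $X'$ have the same length spectrum.

\step{Strategy.} We first show that the coincidence of lengths persists on all of $\mathcal T$. Viewed as a function of the twists, the length of a geodesic then reveals its whole chain. Finally we use chains to build an isometry.

\step{Step 1: Deforming the two amalgams.} Suppose that a real analytic function on $\mathcal T$ is algebraic over the field generated over $\mathbb Q$ by the exponentials of the coordinates, and vanishes at $X$. Then it vanishes identically. Indeed, otherwise its minimal equation would have a non-zero constant term, which would be a polynomial relation at $X$.

By Theorem \ref{thm:hear}, there is a bijection $\phi$ from the primitive closed geodesics of $X$ to those of $X'$ which preserves lengths and sidedness. Extend it to powers. Choose a pants decomposition of $X'$, with parameter space $\mathcal T'$. By \eqref{eq:twist}, the coordinates on $\mathcal T'$ are given by formulas in the lengths of finitely many curves. Using $\arcsinh$ for the twists, these formulas are analytic for all positive values of the lengths.

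Insert into them the length functions on $\mathcal T$ of the preimages of these curves under $\phi$. This defines an analytic map $\Phi:\mathcal T\to\mathcal T'$ with $\Phi(X)=X'$. The principle above, applied to exponentials of lengths, gives
\begin{equation}\label{eq:persist}
\ell_y(\gamma)=\ell_{\Phi(y)}(\phi\gamma)\qquad\text{for all }\gamma\text{ and all }y\in\mathcal T.
\end{equation}

Now take $y$ at which the circles have distinct and very small lengths. By the collar lemma and \cite[Section 4.2]{buser}, all other primitive closed geodesics of $y$ have length greater than $1$. Apply Theorem \ref{thm:hear} to $y$ and $\Phi(y)$. It shows that $\phi$ maps the gluing curves onto the gluing curves and preserves valences.

The images of the interior circles are too short to cross a gluing curve of $\Phi(y)$. So they lie in chambers, where they are simple and disjoint. There are $\frac12(3|\chi|-\sum n_c)$ of them, so they form a pants decomposition. We repeat the construction of $\Phi$ with this decomposition of $X'$, and identify each circle with its image. Then $\Phi(\ell,t)=(\ell,\Phi_\ell(t))$.

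\step{Step 2: Identifying the doors.} Fix $\ell$ at its value for $X$. By \eqref{eq:trace}, for two-sided $\gamma$ the function $\cosh\frac{\ell(\gamma)}2$ on $V$ is a finite linear combination of exponentials of linear forms. By \eqref{eq:twist} and \eqref{eq:persist}, so are $e^{r'\circ\Phi_\ell}$ and $e^{-r'\circ\Phi_\ell}$, for every form $r'$ of a door of $X'$. Their product is $1$, so each has a single term. Thus $\Phi_\ell$ is affine. It is injective, because lengths determine $t$. The two twist spaces have the same dimension, and we identify them by $\Phi_\ell$.

Let $r$ be the form of a door of $X$ on the circle $c$. The length function of $\phi\delta_r$ involves only the exponents $-r,0,r$. All coefficients in \eqref{eq:trace} are positive, so the chain of $\phi\delta_r$ crosses only a door whose form is proportional to $r$. Crossing it $k$ times produces $k+1$ exponents. So $k=2$, and this form has linear part $\pm r$.

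If we pinch all circles other than $c$, the length of $\delta_r$ stays bounded. By \eqref{eq:persist} and the collar lemma, this door of $X'$ also lies on $c$. We have thus identified the doors of $X$ and $X'$ on each circle.

On a gluing curve, the forms $\pm(t_f-t_e)$ make up the root system $A_{n_c-1}$, whose automorphisms are the permutations and their negatives. So we can name the cuffs of $X'$ on each gluing curve, and orient the curve, so that $t_f-t_e$ has the same linear part in $X$ and in $X'$.

\step{Step 3: Matching chains.} We say that two chains \emph{match} if they have the same lengths $d_i$ and the same affine functions $\tau_i$ on $V$.

\begin{lemma}\label{lem:match}
Every chain in $X$ matches a chain in $X'$, and conversely.
\end{lemma}

\begin{proof}
The arcs $a_e$ allow a chain to turn around, so every chain is part of a closed one. Repeating it, we may assume that it is closed and two-sided, with $k\ge3$ arcs. Let $\ell_i$ be the length of the circle of its $i$th door. For $\kappa\in\Z^k$, let $\gamma_\kappa$ be obtained by replacing $\tau_i$ with $\tau_i^\kappa=\tau_i+\kappa_i\ell_i$. Let $(d'_j,\tau'_j)_{j\le k'}$ describe the chain of $\phi\gamma_\kappa$.

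The lengths of orthogeodesics are bounded below. So the logarithm of \eqref{eq:trace} is $\frac12\sum(d_i+|\tau_i|)+O(k)$, and
\begin{equation}\label{eq:tropical}
\sum_i\bigl(d_i+|\tau^\kappa_i|\bigr)-\sum_j\bigl(d'_j+|\tau'_j|\bigr)=O(k+k'),
\end{equation}
uniformly in $\kappa$ and in $t\in V$. Letting $t\to\infty$ along rays shows that the two chains cross each door equally often. In particular $k'=k$.

Fix a door with form $r$. Write its terms in the two sums as $|r-x_i|$ and $|r-x_i'|$, with both lists in increasing order, and put $f(x)=\sum|x-x_i|-\sum|x-x'_i|$. Far out along $\ker r$, there are segments on which $r$ covers any prescribed interval while all other terms of \eqref{eq:tropical} are affine. So on every interval, $f$ is within $O(1)$ of an affine function. As $f$ is bounded, its oscillation is $O(1)$, uniformly in $\kappa$. Between $x_i$ and $x'_i$, the slope of $f$ has constant sign and absolute value at least $2$. Hence $x_i-x'_i=O(1)$.

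There are therefore a permutation $\pi$, signs $\zeta_i$ and bounded constants $b_i$ with
\[
\tau'_{\pi(i)}=\zeta_i\tau_i^\kappa+b_i.
\]
By \eqref{eq:tropical} the $d'_j$ are bounded too, so there are finitely many possibilities for the arcs of $\phi\gamma_\kappa$. The arcs and the choice of side determine $\tau'_{\pi(i)}$ modulo $\ell_i$. Thus the data $(d',\pi,\zeta,b)$ take finitely many values as $\kappa$ varies.

For each value, the difference of the two expressions \eqref{eq:trace} is a Laurent polynomial in the variables $e^{\tau^\kappa_i/2}$. Fix $t$. The product of these finitely many polynomials vanishes for all $\kappa\in\Z^k$, and so on a product of infinite sets. Hence one of them is identically zero. For a corresponding $\kappa$, all $\sigma\in\{\pm1\}^k$ and $\sigma'_{\pi(i)}=\zeta_i\sigma_i$, we get
\[
\prod_iw(d_i,\sigma_{i-1}\sigma_i)=\prod_jw(d'_j,\sigma'_{j-1}\sigma'_j)\ \prod_ie^{\zeta_i\sigma_ib_i/2}.
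\]
Take logarithms, noting that $\log w(d,\pm1)=C(d)\pm\frac12\log\coth\frac d2$, and compare the Fourier coefficients on $\{\pm1\}^k$. The linear terms give $b=0$. The quadratic terms show that $\pi$ sends cyclically consecutive pairs to consecutive pairs, that the $\zeta_i$ are all equal, and that corresponding arcs have equal length.

So, with a suitable starting arc, direction and side, the chain of $\phi\gamma_\kappa$ matches $\gamma_\kappa$. Subtracting $\kappa_i\ell_i$ from each $\tau'_i$ gives the required chain. The argument is symmetric in $X$ and $X'$.
\end{proof}

We need two more facts about matching chains.

(a) \emph{Two matching chains in the same amalgam which share their $i$th arc are equal.} Indeed, the linear part of $\tau_i$ determines the next cuff and the choice of side, and the value of $\tau_i$ determines the starting point of the next arc. An orthogeodesic is determined by its starting point on a cuff. The same argument works backwards.

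(b) \emph{Let $o$ and $o'$ be corresponding arcs of matching chains, neither first nor last. If one is a seam, or returns to its own cuff, then so does the other.} They join the same two circles, of lengths $l$ and $\tilde l$ say. By genericity their lengths are the same function $d$ of $\ell$. As $\ell\to0$, each pair of pants converges to the quotient of $\Hyp$ by the level two congruence subgroup of $\mathrm{PSL}_2(\Z)$. An arc then joins two cusps $p_1/q_1$ and $p_2/q_2$. For the boundary elements $A_1,A_2$ at its two ends,
\[
4\sinh\tfrac l2\,\sinh\tfrac{\tilde l}2\,\cosh d=|\tr A_1A_2-\tr A_1A_2^{-1}|\ \longrightarrow\ 8\,(p_1q_2-p_2q_1)^2.
\]
So $|p_1q_2-p_2q_1|$ is the same for $o$ and $o'$. It equals $1$ exactly for seams, and it is even exactly when the two cusps are equivalent.

\step{Step 4: A correspondence between arcs.} Suppose first that some chamber of $X$ or $X'$ is not a one-holed torus. From now on the two amalgams play symmetric roles, so we may assume that it is a chamber of $X'$. Let $e$ be one of its boundary components, and let $\tilde e$ be another cuff of the pair of pants containing $e$.

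We build a chain $W'$ in $X'$ which plays the role of a synchronizing word in symbolic dynamics. Choose cuffs $f,g$ on the gluing curve of $e$, with $e,f,g$ distinct. The chain crosses from $g$ to $f$, follows $a_f$, crosses from $f$ to $e$, and follows the seam from $e$ to $\tilde e$. It then crosses to a cuff $\tilde f$, follows $a_{\tilde f}$, and crosses to a cuff $\tilde g$. If $\tilde e$ is on a gluing curve, we take $\tilde g\ne\tilde e$. The first and last arcs are arbitrary.

The only chain in $X'$ which matches $W'$ is $W'$ itself. Indeed, by (b) the second arc of such a chain returns to its own cuff. This cuff belongs to both doors $\{g,f\}$ and $\{f,e\}$, so it is $f$. The third arc therefore starts on $e$, and it is a seam by (b). If $\tilde e$ is on a gluing curve, the same reasoning shows that this seam ends on $\tilde e$. If $\tilde e$ is on an interior circle, the third cuff of the pair of pants is not on that circle, since the chamber is not a one-holed torus. So again the seam ends on $\tilde e$. Now apply (a).

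Let $W$ be a chain in $X$ which matches $W'$. Given an oriented orthogeodesic $o$ of a pair of pants of $X$, choose a chain which starts with $W$, passes through $o$, and ends with $W$, possibly with the opposite side. Such a chain exists because $X$ is connected and chains can turn around. Its match in $X'$ starts and ends with $W'$, so it is unique. Let $o^*$ be the arc of the match which corresponds to $o$.

By (a), $o^*$ depends only on the part of the chain before $o$, and also only on the part after $o$. Since these parts can be chosen independently, $o^*$ depends only on $o$. Consequently, every chain with arcs $o_1,\dots,o_k$ matches a chain with arcs $o_1^*,\dots,o_k^*$.

Suppose that $o$ ends on a cuff $e$ of a gluing curve $c$. Then $o^*$ ends on $e$ too, since it can be followed by every door containing $e$. The same holds for starting cuffs. Let $o$ end at the point $x$ of $e$, and let $\tilde o$ start at the point $\tilde x$ of a cuff $f\ne e$ on $c$. Write $x^*,\tilde x^*$ for the corresponding points of $o^*,\tilde o^*$. The two functions $\tau$ agree. By Step 2, the positive direction of $c$ is therefore on the same side of both chains, and
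\[
\tilde x^*-x^*\equiv\tilde x-x\pmod{\ell_c}.
\]
Since $n_c\ge3$, it follows that $x^*-x$ is the same for all starting and end points on $c$. After shifting the parametrization of $c$ in $X'$, we have $x^*=x$.

\step{Step 5: The isometry.} Let $C$ and $C'$ be the chambers of $X$ and $X'$ which have a given cuff $e$ as a boundary component. Place their universal covers in the same half-plane, so that its parametrized boundary covers $e$ in both.

Any other boundary line of $\widetilde C$ is reached from this one by a lifted chain which crosses only interior circles. By Step 4, its match lifts to the same broken path in the half-plane, and ends on the same cuff, at the same point and with the same orientation. So every boundary line of $\widetilde C$ is a boundary line of $\widetilde C'$, and covers the same cuff by the same map. Now $\widetilde C$ is the closed convex hull of its boundary lines, and is also the intersection of half-planes bounded by them. Hence $\widetilde C=\widetilde C'$.

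In each case, the deck group is the group of orientation-preserving isometries which preserve the map from the boundary to the cuffs. Indeed, such an isometry agrees with a deck transformation on one boundary line, and so everywhere. We obtain an isometry $C\to C'$ which is the identity on each boundary cuff. These isometries fit together to give an isometry $X\to X'$.

It remains to treat the case where all chambers of $X$ and $X'$ are one-holed tori. There is then a single gluing curve $c$. For all values of the twists, the elliptic involutions of the chambers fit together to give an involution which rotates $c$ by $\ell_c/2$. It preserves matching, and it exchanges the two seams which start on $e$. So $W'$ is unique up to this involution, and Steps 4 and 5 hold with positions on $c$ taken modulo $\ell_c/2$.

We obtain $\widetilde C=\widetilde C'$, with the same group of orientation-preserving isometries preserving the boundary map to $\R/\frac{\ell_c}2\Z$. This is the orbifold group $\Z/2*\Z/2*\Z/2$ of the quotient of the torus by its involution. Both deck groups equal its unique torsion-free subgroup of index two, and we conclude as before. This completes the proof of Theorem \ref{thm:main}.\qed

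\subsection{Large iso-length-spectral families}

We prove Theorem \ref{thm:many}. The construction is modelled on the classical cospectral graphs which come from Latin squares.

\step{The amalgams $X_{\mathcal L}$.} Given $N$ large, let $m=\lfloor\sqrt{N/7}\rfloor$. Take $3m$ circles $a_i,b_j,c_k$ of length $1$, with $1\le i,j,k\le m$, and a pair of pants with three parametrized cuffs of length $1$. Let $\mathcal L$ be a Latin square of order $m$. For each $(i,j)$, paste a copy of the pair of pants along $a_i$, $b_j$ and $c_{\mathcal L(i,j)}$, in this order.

Now number the circles from $1$ to $3m$, and paste $\nu$ copies of a fixed one-holed torus along the $\nu$th circle. So far $|\chi|=m^2+\frac32m(3m+1)\le N$. Add tori along the last circle until $|\chi|=N$. The result $X_{\mathcal L}$ is a proper amalgam, whose valences are pairwise distinct and independent of $\mathcal L$.

\step{Their spectra agree.} Write $N^\eta(s)$ as a matrix of operators indexed by the circles. Every circle meets $m$ pairs of pants, always in the same cuff. Two circles from different families meet exactly one common pair of pants, and two distinct circles from the same family meet none. So $N^\eta(s)$ does not depend on $\mathcal L$.

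Neither do the chambers or the pairs $(\ell_c,n_c)$. By Theorem \ref{thm:det}, and since $Z^\eta(s)\to1$ as $s\to\infty$, the functions $Z^\pm$ do not depend on $\mathcal L$. By \eqref{eq:R} the same is true of $R$, which determines the length spectrum.

\step{Their groups differ.} Consider the tree whose vertices are the lifts of the chambers and of the gluing curves. It is Bowditch's JSJ tree of the fundamental group, and its isomorphism type is a quasi-isometry invariant \cite{bowditch,malone}. For each chamber vertex, record the set of valences of its neighbours. The three-element sets which occur correspond to the triples $\{a_i,b_j,c_{\mathcal L(i,j)}\}$, so they determine $\mathcal L$.

There are at least $(m!)^{2m}m^{-m^2}\ge(m/e^2)^{m^2}$ Latin squares of order $m$ \cite[Chapter 17]{vLW}. This number is $\exp\bigl((\frac1{14}+o(1))N\log N\bigr)$, which proves the lower bound.

Finally, by Theorem \ref{thm:hear}, every amalgam iso-length-spectral to one of area $2\pi N$ is made of $N$ pairs of pants. Its homeomorphism type is determined by its pattern. Each of the $3N$ cuffs has at most $3N$ choices of circle and two of orientation, so there are at most $(6N)^{3N}$ patterns.\qed

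\begin{thebibliography}{99}
\bibitem{bass} H. Bass, The Ihara--Selberg zeta function of a tree lattice, \emph{Internat. J. Math.} 3 (1992).
\bibitem{BLS} L. Battista, N. Le Quellec and J. Souto, A theorem of Wolpert, and some variations, arXiv:2607.12977.
\bibitem{BJP} D. Borthwick, C. Judge and P. Perry, Selberg's zeta function and the spectral geometry of geometrically finite hyperbolic surfaces, \emph{Comment. Math. Helv.} 80 (2005).
\bibitem{bowditch} B. Bowditch, Cut points and canonical splittings of hyperbolic groups, \emph{Acta Math.} 180 (1998).
\bibitem{BGG} R. Brooks, R. Gornet and W. Gustafson, Mutually isospectral Riemann surfaces, \emph{Adv. Math.} 138 (1998).
\bibitem{BFK} D. Burghelea, L. Friedlander and T. Kappeler, Meyer--Vietoris type formula for determinants of elliptic differential operators, \emph{J. Funct. Anal.} 107 (1992).
\bibitem{buser} P. Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.
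\bibitem{buyalo} S. Buyalo, Volume entropy of hyperbolic graph surfaces, \emph{Ergodic Theory Dynam. Systems} 25 (2005).
\bibitem{DR} P. Doyle and J. P. Rossetti, Isospectral hyperbolic surfaces have matching geodesics, \emph{New York J. Math.} 14 (2008).
\bibitem{fried} D. Fried, Fuchsian groups and Reidemeister torsion, \emph{Contemp. Math.} 53 (1986).
\bibitem{GG} C. Guillarmou and L. Guillop\'e, The determinant of the Dirichlet-to-Neumann map for surfaces with boundary, \emph{Int. Math. Res. Not.} (2007).
\bibitem{huber} H. Huber, Zur analytischen Theorie hyperbolischer Raumformen und Bewegungsgruppen, \emph{Math. Ann.} 138 (1959).
\bibitem{lafont} J.-F. Lafont, Diagram rigidity for geometric amalgams of free groups, \emph{J. Pure Appl. Algebra} 209 (2007).
\bibitem{vLW} J. H. van Lint and R. M. Wilson, \emph{A Course in Combinatorics}, 2nd ed., Cambridge University Press, 2001.
\bibitem{malone} W. Malone, \emph{Topics in Geometric Group Theory}, PhD thesis, University of Utah, 2010.
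\bibitem{mckean} H. P. McKean, Selberg's trace formula as applied to a compact Riemann surface, \emph{Comm. Pure Appl. Math.} 25 (1972).
\bibitem{dlmf} \emph{NIST Digital Library of Mathematical Functions}, dlmf.nist.gov.
\bibitem{parlier} H. Parlier, Interrogating surface length spectra and quantifying isospectrality, \emph{Math. Ann.} 370 (2018).
\bibitem{pants} H. Parlier, A shorter note on shorter pants, arXiv:2304.06973.
\bibitem{PW} H. Parlier and Y. Wu, Counting and entropy for hyperbolic surface amalgams, arXiv:2603.15775.
\bibitem{reid} A. W. Reid, Isospectrality and commensurability of arithmetic hyperbolic 2- and 3-manifolds, \emph{Duke Math. J.} 65 (1992).
\bibitem{sullivan} D. Sullivan, Related aspects of positivity in Riemannian geometry, \emph{J. Differential Geom.} 25 (1987).
\bibitem{wolpert} S. Wolpert, The length spectra as moduli for compact Riemann surfaces, \emph{Ann. of Math.} 109 (1979).
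\bibitem{wu} Y. Wu, Iso-length-spectral hyperbolic surface amalgams, arXiv:2410.11752.
\end{thebibliography}

\end{document}
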